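# Convergence to the Sompolinsky–Crisanti–Sommers State in Random Neural Networks with Large Gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\{X_t\}_{t\ge0}$ be the Gaussian process that describes one neuron in the mean-field limit of the random network of Sompolinsky, Crisanti and Sommers. Above the critical gain, the stationary equation for its covariance has a continuum of solutions, and it was predicted in 1988 that the dynamics selects the decaying, or chaotic, one. We prove this prediction for all sufficiently large gains. For $\tanh$, and more generally for Gaussian scale mixtures of the sign function, the two-time covariance started from Gaussian initial data converges to the chaotic solution, uniformly in the time lag. For the sign network this holds for every initial variance. No stationarity or decay of correlations is assumed. The proof rests on a maximum principle in the phase plane of the covariance. Two explicit barriers confine the dynamics at infinite gain to a narrow band, and inside the band a weighted distance to the chaotic orbit contracts, uniformly in large gains.

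## 1 Introduction

Let $\phi$ be an odd sigmoid, let $g>0$, and let $J_{ij}$ be independent $\mathcal N(0,1/N)$ variables. The random neural network of Amari [1] and Sompolinsky, Crisanti and Sommers [18] is
$$\dot x_i=-x_i+\sum_{j=1}^NJ_{ij}\,\phi(gx_j),\qquad 1\le i\le N. \tag{1.1}$$
Suppose that the $x_i(0)$ are independent $\mathcal N(0,c_0)$ variables, independent of $J$. As $N\to\infty$, a typical coordinate is described by the mean-field equation
$$\dot X_t=-X_t+Y_t,\qquad \mathrm E[Y_tY_s]=\mathrm E[\phi(gX_t)\phi(gX_s)], \tag{1.2}$$
where $Y$ is a centered, mean-square continuous Gaussian process independent of $X_0\sim\mathcal N(0,c_0)$. We study the covariance $C(t,s)=\mathrm E[X_tX_s]$ at large times.

Write $F(c;\Delta_0)=\mathrm E[\phi(gU)\phi(gU')]$ for centered jointly Gaussian $U,U'$ with variances $\Delta_0$ and covariance $c$. A stationary covariance $\Delta(t-s)$ must solve
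$$\Delta-\Delta''=F(\Delta;\Delta_0),\qquad \Delta(0)=\Delta_0,\qquad\Delta'(0)=0. \tag{1.3}$$
This equation leaves $\Delta_0$ free. For $\phi=\tanh$ and $g>1$ it has constant solutions, a continuum of periodic solutions, and one positive solution tending to zero. The last is singled out by
$$\Delta_0^2=2\int_0^{\Delta_0}F(c;\Delta_0)\,dc, \tag{1.4}$$
and we call it the *chaotic solution* $\Delta_g$. The prediction of [18] is that the network flows to this solution. Crisanti and Sompolinsky [8, Section IV] pose the selection problem explicitly. They address it by assuming a steady state and testing each candidate with a two-replica stability calculation. Much of the later theory also starts from this steady state; see, for example, [7, 10, 14].

Rigorous work on (1.1) has mostly concerned bounded time intervals. Mean-field limits for noisy versions of the model were proved by Ben Arous and Guionnet [4], Moynot and Samuelides [16], and Cabana and Touboul [6], and the limit equations were analyzed in [11]. It is pointed out in [6] that the stationary equation does not characterize the limit process, since the asymptotic variance, if it exists, enters as a parameter. In discrete time without leak the variance obeys a closed recursion [17], but (1.2) has no such closure. For the two-time equations of spherical spin glasses, convergence to a stationary regime has been proved at sufficiently high temperature [3, 9], where the interaction is weak. We are not aware of a published proof that (1.2) converges to the chaotic solution at any supercritical gain.

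Our main result, Theorem 3.1, solves the selection problem for all sufficiently large $g$, including infinite gain. We do not treat the remaining gains $1<g<g_0$. The interaction is not weak in our regime: at $g=\infty$ the equation is nonlinear and contains no small parameter.

The proof has two parts. We normalize $X_t$ and, at each time $t$, regard the past as a planar curve, whose coordinates are the correlations of $X_s$ with $X_t$ and with $Y_t$. First, at infinite gain, we trap this curve between two explicit barriers (Proposition 5.1). Second, we replace the kernel by its arcsine limit with a controlled remainder (Proposition 5.2) and prove a maximum principle for the distance to the chaotic curve (Proposition 5.3). Comparing profiles in the phase plane is a classical idea for reaction–diffusion fronts [12, 15]. Here the equation is hyperbolic, and its coefficients are determined by the solution on the diagonal.

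Section 2 rewrites (1.2), and Section 3 states the results. Section 4 constructs and estimates the limit. Section 5 contains the main proofs, Section 6 the auxiliary lemmas, and Section 7 an application to the finite network.

## 2 Preliminaries

### 2.1 The arcsine kernel

Set $\gamma=2/\pi$. Let $Z$ be standard normal, let $\Sigma\in[0,\infty)$ be an independent random variable, and suppose that
$$\phi(x)=\mathrm E\,\operatorname{sign}(x+\Sigma Z). \tag{2.1}$$
Let $U,U'$ be standard jointly Gaussian variables with correlation $\sin\psi$, where $\psi\in[0,\pi/2]$. The arcsine law [19] gives
$$f_{b,b'}(\psi):=\mathrm E[\phi(bU)\phi(b'U')]=\gamma\,\mathrm E\arcsin\frac{\sin\psi}{\sqrt{1+\beta^2}},\qquad f'_{b,b'}(\psi)=\gamma\,\mathrm E\frac{\cos\psi}{\sqrt{\cos^2\psi+\beta^2}}.$$
Here $1+\beta^2=(1+\Sigma^2/b^2)(1+\Sigma'^2/b'^2)$, and $\Sigma'$ is an independent copy of $\Sigma$.

Given $V>0$, let $\lambda(\psi)=\mathrm E[\beta^2/(\cos^2\psi+\beta^2)]$, computed at $b=b'=V$. This function is nondecreasing, is bounded by one, and tends to zero locally uniformly on $[0,\pi/2)$ as $V\to\infty$. Since $|b\,\partial_b\beta^2|\le2\beta^2$, differentiation shows that, for $b,b'\ge V$,
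$$0\le f'\le\gamma,\qquad \gamma-f'\le\lambda,\qquad |f''|\cos\psi\le\lambda,\qquad |b\,\partial_bf'|\le\lambda. \tag{2.2}$$

Throughout, $K$ denotes a constant that may change from line to line. We write $\omega$ for any bound that depends only on $\phi$ and $V$ and tends to zero as $V\to\infty$. Integrating (2.2) gives
$$|f-\gamma\psi|+|b\,\partial_bf|\le\omega\psi. \tag{2.3}$$

### 2.2 The equation on the unit sphere

By (1.2),
$$C(t,s)=c_0e^{-t-s}+\int_0^t\!\!\int_0^se^{u+v-t-s}\,\mathrm E[Y_uY_v]\,dv\,du .$$
The integrand has the sign of $C(u,v)$. Considering a zero of $C$ with minimal $t+s$ therefore shows that $C>0$.

We work in $L^2(\Omega)$ and change time so that physical time elapses at rate $r=\|X\|$. From now on $t,s$ denote the new time, except in the arguments of $C$ and in Sections 3 and 7. Put $u_t=X_t/r(t)$ and, for $0\le s\le t$,
$$\sin\psi(t,s)=\langle u_t,u_s\rangle,\qquad a(t,s)=\langle Y_t,u_s\rangle,\qquad m(t)=a(t,t).$$
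Then $\dot u=Y-mu$, and hence
$$\partial_t\sin\psi=a-m(t)\sin\psi,\qquad \partial_sa=f-m(s)a,\qquad \dot r=r(m-r). \tag{2.4}$$
Here $f=f_{gr(t),gr(s)}(\psi(t,s))$, $\psi(t,t)=\pi/2$ and $a(t,0)=0$. We have $0\le a\le1$ and $\sin\psi\ge e^{-(t-s)}$. Since $\|Y\|\le1$,
$$\psi\text{ is 1-Lipschitz in each variable},\qquad |m(t)\sin\psi-a|\le\cos\psi. \tag{2.5}$$
Where $\psi<\pi/2$, set
$$p=-\partial_t\psi=\frac{m(t)\sin\psi-a}{\cos\psi}.$$
The *sign system* is (2.4) with $f=\gamma\psi$, together with the boundary conditions and bounds just listed. In it $r$ does not affect $(\psi,a)$.

When $(t,s)$ is fixed, a subscript $v$ denotes evaluation at $(t,v)$, and $m$ alone means $m(t)$. For a given lower limit $T_0$, write
$$I_s[H]=\int_{T_0}^sH_v\,e^{-\int_v^sm}\,dv .$$
For every $C^1$ function $\Lambda$, the second equation in (2.4) gives
$$\Lambda(a)=e^{-\int_{T_0}^sm}\Lambda(a_{T_0})+I_s\big[\Lambda'(a_v)f_v+m(v)\big(\Lambda(a_v)-a_v\Lambda'(a_v)\big)\big]. \tag{2.6}$$

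## 3 Assumptions and main results

### 3.1 Assumptions

**Assumption 3.1.** The function $\phi$ has the form (2.1), and $X_0\sim\mathcal N(0,c_0)$ with $c_0>0$.

### 3.2 Main theorems

**Theorem 3.1.** *Under Assumption 3.1 there is $g_0<\infty$, depending only on $\phi$, with the following property. If $g\ge g_0$ and $g^2c_0\ge g_0$, then (1.4) has a unique positive root, and the covariance of every solution of (1.2) satisfies*
$$\lim_{t\to\infty}\ \sup_{0\le s\le t}|C(t,s)-\Delta_g(t-s)|=0.$$

In particular, $\Delta_g$ is a covariance function, and $X_{t+\cdot}$ converges in finite-dimensional distributions to a mixing stationary Gaussian process. For $\phi=\operatorname{sign}$ the equation does not depend on $g$, so the theorem applies to every $c_0$.

**Corollary 3.1.** *Let $\phi=\operatorname{sign}$ and $c_0>0$. Then $C(t,s)-\Delta(t-s)\to0$ uniformly in $s\le t$ as $t\to\infty$, where*
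$$\Delta-\Delta''=\frac2\pi\arcsin\frac{\Delta}{\Delta(0)},\qquad \Delta(0)=2\Big(1-\frac2\pi\Big),\qquad\Delta'(0)=0.$$

### 3.3 Discussion on the assumptions

**Remark 3.1.** Condition (2.1) says that $(1+\phi)/2$ is the distribution function of a Gaussian scale mixture. The logistic and Student laws are such mixtures [2]. Thus $\tanh x$, $\operatorname{erf}x$, $\frac2\pi\arctan x$ and $x/\sqrt{1+x^2}$ are all covered.

**Remark 3.2.** If $\phi$ has two bounded derivatives, Gaussian interpolation shows that $\mathrm E[\phi(gX_t)\phi(gX_s)]$ is Lipschitz in the covariance matrix of $(X_t,X_s)$. Picard iteration then gives a unique solution of (1.2). For the other functions (2.1), solutions are obtained by approximation and the Arzelà–Ascoli theorem. We do not use uniqueness in the proof of Theorem 3.1.

**Remark 3.3.** The condition $g^2c_0\ge g_0$ holds for every fixed $c_0$ once $g$ is large. The constant $g_0$ comes from a compactness argument and is not explicit.

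## 4 Construction of the limit

### 4.1 The chaotic orbit

With $\Delta_0=m^2$, equation (1.4) reads
$$m^2=2\int_0^{\pi/2}f_{gm,gm}(\psi)\cos\psi\,d\psi .$$
The ratio $f_{b,b}(\psi)/b^2$ is an integral of $\phi(bu)\phi(bu')/b^2$ over $u,u'>0$ against a positive measure. It decreases strictly in $b$, because $\phi(x)/x$ does on $(0,\infty)$. So there is at most one positive root. By (2.3) and the intermediate value theorem, for large $g$ there is a root $m_*$, and it tends to $m_\infty=\sqrt{2(1-\gamma)}$.

Let $f_*=f_{gm_*,gm_*}$, and define $p_*\ge0$, $a_*$ and $\alpha_*$ by
$$p_*^2\cos^2\psi=m_*^2\sin^2\psi-2\int_0^\psi f_*\cos,\qquad a_*=m_*\sin\psi-p_*\cos\psi,\qquad\alpha_*=a_*'. \tag{4.1}$$
The first right-hand side is positive on $(0,\pi/2)$, since $f_*/\sin\psi$ is strictly increasing. Differentiation gives
$$\alpha_*p_*=f_*-m_*a_*. \tag{4.2}$$
Let $\dot\psi_*=-p_*(\psi_*)$ with $\psi_*(0)=\pi/2$. The first identity in (4.1) is the energy identity of (1.3), and therefore
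$$\Delta_g(\tau)=m_*^2\sin\psi_*(|\tau|/m_*). \tag{4.3}$$

For a function $\Pi$ and $\psi=\psi_*(\tau)$, define
$$S\Pi(\psi)=\int_0^\infty\Pi(\psi_*(\tau+x))e^{-m_*x}dx .$$
Then $p_*(S\Pi)'=S(p_*\Pi')=\Pi-m_*S\Pi$. By (4.2), $Sf_*=a_*$ and $S(f_*'p_*)=\alpha_*p_*$.

### 4.2 The case of infinite gain

Write $p_\infty,a_\infty,\alpha_\infty$ for the functions (4.1) when $f_*=\gamma\psi$ and $m_*=m_\infty\approx0.85250$. We use the constants
$$z_0=\sqrt{m_\infty^2-\gamma}\approx0.30023,\qquad \alpha_0=m_\infty-z_0=\frac{\gamma}{m_\infty+z_0}\approx0.55227,$$
$$m_-=(1+\gamma^2)^{-1/2}\approx0.84356,\qquad m_+=\frac{\sqrt3}2\approx0.86603,\qquad\theta=1-\frac\pi4\approx0.21460,$$
and the functions
$$y=\gamma\psi\in[0,1],\qquad q=\frac{\tan\psi}{\psi},\qquad A=\sin\psi-\frac{\psi\cos\psi}3,\qquad w=\sin\psi+2\cos\psi .$$
Recall that $\sin\psi\ge y$ and $\cos\psi\ge1-y$, that $(q-1)/\psi^2$ is increasing, and that $(1-1/q)/\psi^2$ increases from $1/3$ to $\gamma^2$.

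**Lemma 4.1.** *The following hold on $[0,\pi/2]$.*

1. *$z_0\le p_\infty/\psi\le z_0+0.0344y^2$ and $z_0\le p_\infty'\le z_0+0.116y^2$.*
2. *$\alpha_0-0.0556y^2\le\alpha_\infty\le\alpha_0$ and $\gamma/\alpha_\infty\le1.269$.*
3. *$a_\infty\in[m_-y,\,m_+A]$, and every number $a$ in this interval satisfies $|a-a_\infty|\le0.021w$.*

*Proof.* (1) We have $p_\infty^2=M/\cos^2\psi$, where
$$M=m_\infty^2\sin^2\psi-2\gamma(\psi\sin\psi+\cos\psi-1).$$
At $\psi_k=(2k+1)\pi/2$ we have $M'=0$ and $M=2-2(-1)^k(2k+1)$. Thus $p_\infty^2$ is even and meromorphic, with principal parts $M(\psi_k)/(\psi\mp\psi_k)^2$ for $k\ge1$. It is $O(|\psi|)$ on the centered squares of half-side $j\pi$. By the residue theorem, its coefficient of $\psi^{2n}$, $n\ge1$, is
$$2(2n+1)\sum_{j\ge1}8j\big(\psi_{2j-1}^{-2n-2}-\psi_{2j}^{-2n-2}\big)>0 .$$

Put $Q=p_\infty/\psi$, so that $Q(0)=z_0$. Both $Q^2-z_0^2$ and $\psi QQ'$ are power series with positive coefficients starting at $\psi^2$. Each is therefore at most $y^2$ times its value at $\pi/2$. Expanding $M$ at $\pi/2$ gives $p_\infty^2=1-m_\infty^2$ and $p_\infty p_\infty'=\gamma/3$ there. Hence
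$$0\le Q^2-z_0^2\le0.02061y^2,\qquad0\le\psi QQ'\le0.02436y^2 .$$
Now use $Q\ge z_0$ and $p_\infty'=Q+\psi Q'$.

(2) Differentiating (4.2) gives $p_\infty\alpha_\infty'=\gamma-(m_\infty+p_\infty')\alpha_\infty$, with $\alpha_\infty(0)=\alpha_0$. So $\alpha_\infty>0$. The function $k=\gamma/\alpha_\infty-m_\infty$ starts at $z_0$, and $k'$ has the sign of $p_\infty'-k$. Hence $z_0\le k\le z_0+0.116y^2$, which gives the claim.

(3) The bound $a_\infty\le m_+A$ follows from $m_\infty\le m_+$ and $z_0\ge m_+/3$. By (2),
$$a_\infty\ge(\alpha_0-0.0186y^2)\psi\qquad\text{and}\qquad a_\infty\ge m_\infty-0.8676(1-y).$$
The first bound is at least $m_-y$ for $y\le0.9$, and the second is at least $m_-y$ for $y\ge0.9$.

The function
$$G(\psi)=\frac{\sin\psi/\psi-\gamma}{\cos\psi} \tag{4.4}$$
is the average of $(1-1/q)/\psi^2$ over $(\psi,\pi/2)$ with weight $\sin$. It thus increases strictly to $\gamma^2$. Using $y=\sin\psi-G\psi\cos\psi$ and (1), we see that both endpoints of the interval differ from $a_\infty$ by at most
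$$0.0136\sin\psi+0.0725\,y\cos\psi .$$
Since $\sin\psi\ge y$ and $\cos\psi\le(1-y)/\gamma$, this is at most $0.021w$ provided that $(0.0725y-0.042)(1-y)\le0.0047y$. The corresponding quadratic has negative discriminant. ∎

## 5 Proofs of the limit results

### 5.1 Barriers at infinite gain

**Proposition 5.1.** *Every solution of the sign system satisfies $a\le m_+A(\psi)$ at all times, and*
$$\liminf_{t\to\infty}\ \min_{s\le t}\,(a-m_-\gamma\psi)\ge0 .$$

*Proof. The upper barrier.* The inequality is strict at $t=0$. Suppose that equality first occurs at time $t$, at a point $(t,s)$. Take $T_0=0$.

The function $A$ is increasing and concave, and $\gamma\psi\le A\le2\psi/3$. Up to time $t$ we therefore have $m\le m_+$ and
$$a_v\le0.907f_v,\qquad m(v)a_v\le(1-\theta)f_v,\qquad\partial_va_v\ge\theta f_v>0. \tag{5.1}$$
In particular $a_v<m$ for $v<t$, so $\psi_v<\pi/2$ by (2.5). With $z=p/\psi$, differentiation of $a=I_s[f]$ gives
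$$\partial_ta=-I_s[zf],\qquad\dot m=1-m^2-I_t[zf].$$
Applying (2.6) with $\Lambda(a)=a^{j+1}$ gives
$$I_s[a_v^jf_v]\le\frac{a^{j+1}}{1+j\theta}. \tag{5.2}$$

For fixed $a\in[0,m]$, the function $z=(m\sin\psi-a)/(\psi\cos\psi)$ is increasing in $\psi$. Indeed, the numerator of its derivative is
$$m(\psi-\sin\psi\cos\psi)+a(\cos\psi-\psi\sin\psi),$$
which is nonnegative at $a=0$ and at $a=m$. Define $\tilde\psi_v\le\psi_v$ by $m_+A(\tilde\psi_v)=a_v$, and put $e=m_+-m\ge0$. Then
$$z_v\ge m_+/3-e\,q(\tilde\psi_v),$$
with strict inequality near $v=0$.

If $s=t$, then $e=0$ and $\dot m<1-\frac43m_+^2=0$. This is impossible at a first contact.

Let $s<t$. Since $(q-1)/A^2$ is increasing, $q(\tilde\psi_v)-1\le(q-1)a_v^2/a^2$. By (5.2) and $1/(1+2\theta)<0.7$,
$$I_s[zf]\ge a\big(m_+/3-e(0.3+0.7q)\big).$$
At the contact point $z=m_+/3-eq$. With $d=1-\psi A'/A$, we obtain
$$\partial_t\big(a-m_+A(\psi)\big)\le-a\Big(\frac{m_+d}3+eq\big(0.3(1-1/q)-d\big)\Big).$$
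Now $(A-\psi A')'=\psi(\sin\psi-\psi\cos\psi)/3\in(0,\psi^4/9]$. Hence
$$0<d\le\pi\psi^4/90\le\psi^2/10\le0.3(1-1/q).$$
The derivative is negative, which is again impossible. So the upper barrier and (5.1) hold at all times.

*The lower barrier.* By (5.1), $a\le e^{-\theta(t-s)}$ and $a(t,s+1)\ge\theta\int_s^{s+1}f_v\,dv$. Together with (2.5), this shows that $\psi\to0$ uniformly as $t-s\to\infty$. Also $|z|\le K$, so $a$ is uniformly Lipschitz.

Let $\mathcal E$ be the set of locally uniform limits of $(\psi,a)(t_j+\cdot,t_j+\cdot)$ with $t_j\to\infty$. It is compact and invariant under time shifts. Its elements satisfy the preceding relations on $-\infty<s\le t<\infty$, with $T_0=-\infty$. Put $h=a/f\in(0,0.907]$, and let $h_0$ be the infimum of $h$ over all points and all elements of $\mathcal E$. It suffices to show that $h_0\ge m_-$. Suppose that $h_0<m_-$.

The formula $\mathbb E_sH=I_s[Hf]/a$ defines a probability measure on $v\le s$. Under it, the event $s-v\ge x$ has probability $\exp(-\int_{s-x}^s dv/h_v)\le e^{-x}$. We have
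$$\partial_th=h(z-\mathbb E_sz_v),\qquad z_v=W(\psi_v)+\frac{\gamma(h-h_v)}{\cos\psi_v},\qquad W=(m-h)q+hG,$$
where $h=h(t,s)$ and $G$ is given by (4.4). If $m\ge h$, then $W$ is strictly increasing.

Suppose first that $h_0$ is attained at $(t,s)$. Then $m=h(t,t)\ge h$. For $v<s$ we have $h_v\ge h$ and $a_v<a$, so $\psi_v<\psi$. If $s<t$, it follows that $z_v<z$, and so $\partial_th>0$. If $s=t$, then $z_v\le\gamma^2h_0$, and so $\dot m\ge1-(1+\gamma^2)h_0^2>0$. Both conclusions contradict minimality.

Suppose next that $h_0$ is not attained. For every $L$, the minimum $h_L$ of $h$ over $\mathcal E$ and over lags at most $L$ then exceeds $h_0$. Choose an element of $\mathcal E$, a point $(t_0,s_0)$ and $c>0$ such that $h+\chi<h_L$ there, where
$$\chi(t,s)=c\,e^{0.09t-0.1s}.$$
The function $h+\chi$ attains its minimum over $s\le t\le t_0$. At a minimizer, $t-s>L$ and $m\ge h_L>h$. Minimality in $s$ gives
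$$\mathbb E_s(h-h_v)_+\le\chi\,\mathbb E_s\big(e^{(s-v)/10}-1\big)\le\chi/9 .$$
Since $a_v\le a$, we have $h(\psi_v-\psi)\le\psi_v(h-h_v)$. For large $L$ all the $\psi_v$ are small, and therefore
$$h(z_v-z)\le\Big(K\psi_v+\frac{\gamma h}{\cos\psi_v}\Big)(h-h_v)_+\le0.7\,(h-h_v)_+ .$$
Thus $\partial_t(h+\chi)\ge(0.09-0.7/9)\chi>0$, which contradicts minimality in $t$. ∎

### 5.2 Reduction to the arcsine kernel

Let $\varepsilon>0$ be small, $V$ large and $T_0\ge1$. We say that a solution is *in the band on $[T_0,T]$* if $g\ge2V$, if $gr\ge V$ on $[0,T]$, and if
$$m_-\gamma\psi-\varepsilon\le a\le m_+A(\psi)+\varepsilon\qquad(T_0\le t\le T,\ 0\le s\le t). \tag{5.3}$$
For the sign system the conditions on $g$ are dropped, and $\lambda=0$. In the band, $0.843\le m\le0.867$. Also $r\le2$ after time $1$, because $\dot r\le r(1-r)$.

We write $o(1)$ for a quantity that tends to zero as $\varepsilon\to0$ and $V\to\infty$, uniformly in everything else. The constants $K$ and the bounds $\omega$ do not depend on $\varepsilon$, $T_0$ or $T$. By Lemma 6.1, the estimates of Lemma 4.1 for $p_\infty/\psi$, $a_\infty/\psi$ and $\alpha_\infty$ hold for $p_*,a_*,\alpha_*$ up to $o(1)$. So does the upper bound for $p_\infty'$.

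Define the deviations
$$D=a-a_*(\psi),\qquad\delta=m-m_*=D(t,t),\qquad\xi=p-p_*(\psi)=\frac{\delta\sin\psi-D}{\cos\psi},$$
and the quantities
$$\mathcal N(t)=\max_{0\le s\le t}\frac{|D|}{w(\psi)},\qquad\zeta(t)=\sup_{T_0\le v<t}\big(|\xi_v|+|\delta(v)|+|r(v)-m_*|\big),\qquad\kappa(t)=e^{2T_0-0.3(t-T_0)} .$$
In the band, $\zeta\le K$, and $\mathcal N\le0.022$ by Lemma 4.1(3). We consider only times $t\le T$ with $\kappa(t)\le1/2$.

**Proposition 5.2.** *Suppose that the solution is in the band, that $\mathcal N(t)\le\eta$, and that $|\delta|\le1.1\eta$ on $[T_0,t]$. Then, for $T_0\le s<t$,*
$$\partial_tD=\alpha_*\xi-I_s[f_*'(\psi_v)\xi_v]-kD+E,\qquad\dot\delta=-I_t[f_*'(\psi_v)\xi_v]-(k+m+m_*)\delta+E .$$
*In each equation $z_0-o(1)\le k\le1$ and*
$$|E|\le(0.39y^2+o(1))\eta+\omega\zeta+K\kappa,$$
*with $y=1$ in the second.*

*Proof.* Let $T_0\le s\le t$. By (2.2) and (2.3), for $v\ge T_0$,
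$$|f_v-f_*(\psi_v)|\le\omega\zeta,\qquad|f'_v-f_*'(\psi_v)|\le K\lambda(\psi_v)\zeta. \tag{5.4}$$
Here we integrate in $b$ and $b'$ if $\zeta\le0.1$, and compare both kernels with $\gamma\psi$ otherwise.

We differentiate the integral formula for $a$, using $\partial_tf_v=-f_v'p_v+(m-r)\,b\,\partial_bf_v$ and Lemma 6.2. This gives
$$\partial_ta=-I_s[f_*'\xi]-I_s[f_*'p_*]+O(\omega\zeta+\kappa).$$
Let $P=\gamma p_\infty$. By (2.2) and Lemma 6.1, the function $\Pi=f_*'p_*-P$ satisfies the hypotheses of Lemma 6.3. Since $S(f_*'p_*)=\alpha_*p_*$,
$$\partial_ta=-I_s[f_*'\xi]-\alpha_*p_*-B+O(\omega\zeta+\kappa),\qquad B=I_s[P(\psi_v)]-SP(\psi). \tag{5.5}$$

Define $\Lambda$ by $\Lambda(a_*(\psi))=SP(\psi)$, and extend it beyond $m_*$ by its tangent line. Then
$$\Lambda'(a_*(\psi))=\frac{S(\gamma p_\infty'p_*)}{S(f_*'p_*)} .$$
Up to a factor $1+o(1)$, this is an average of $p_\infty'$ over $[0,\psi]$. Hence
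$$z_0-o(1)\le\Lambda'(a_*(\psi))\le z_0+0.116y^2+o(1). \tag{5.6}$$
By (2.6) and the mean value theorem, $B=kD+I_s[H]+O(\kappa)$, with $k$ as claimed and
$$H_v=P(\psi_v)-\Lambda'f_v-m(v)(\Lambda-a_v\Lambda').$$
Here and below $\Lambda$ and $\Lambda'$ are evaluated at $a_v$.

Define $\hat\psi_v$ by $a_*(\hat\psi_v)=\min(a_v,m_*)$. Equation (4.2) and the equation for $SP$ give $P(\hat\psi_v)=\Lambda'f_*(\hat\psi_v)+m_*(\Lambda-a_v\Lambda')$. Therefore
$$H_v=\gamma\int_{\hat\psi_v}^{\psi_v}(p_\infty'-\Lambda')-\delta(v)(\Lambda-a_v\Lambda')+\Lambda'\int_{\hat\psi_v}^{\psi_v}(\gamma-f_*')+O(\omega\zeta).$$

By Lemma 4.1(2) and $w\le\sqrt5$, we have $\gamma|\psi_v-\hat\psi_v|\le2.84\eta$. Both $\gamma\psi_v$ and $\gamma\hat\psi_v$ are at most $a_v/m_-+o(1)$. By Lemma 4.1(1) and (5.6), the first two terms are together bounded in absolute value by
$$\big(2.84+1.1\cdot0.867\big)\big(0.116\,a_v^2/m_-^2+o(1)\big)\eta .$$
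Using $a_v\le0.907f_v+o(1)$ and Lemma 6.2(2), we get
$$\frac{I_s[a_v^2]}{m_-^2}\le\frac{0.907^3\,y^2}{(1+\theta)m_-^2}+o(1)\le0.864y^2+o(1).$$
These two terms thus contribute at most $(0.39y^2+o(1))\eta$ to $|I_s[H]|$.

The third term is at most $\min(\omega,K\eta)$ in absolute value. It is at most $\omega\eta$ unless $\cos\psi_v\le K\eta+\omega$. By Lemma 6.2(3), the exceptional $v$ lie in an interval of length $K\eta+\omega$. So this term contributes at most $\omega\eta$.

Finally, insert (5.5) into $\partial_tD=\partial_ta+\alpha_*p$, and into $\dot m=\partial_ta+f-m^2$ on the diagonal. There $\alpha_*p_*=f_*-m_*^2$ by (4.2). ∎

### 5.3 Contraction in the band

**Proposition 5.3.** *Let $\varepsilon$ be sufficiently small and $V$ sufficiently large. Suppose that the solution is in the band, that $\eta=\mathcal N(t)>K\kappa(t)$, and that $|\delta|\le1.1\eta$ on $[T_0,t]$. Then*
$$\limsup_{x\downarrow0}\frac{\mathcal N(t)-\mathcal N(t-x)}x\le-0.004\eta+\omega\zeta+K\kappa .$$

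*Proof.* Choose $s$ and $\sigma\in\{-1,1\}$ with $\sigma D(t,s)=\eta w$. By Lemma 6.2(1), $s\ge T_0$. Put $e=\eta-\sigma\delta\in[0,2\eta]$. The bound $\sigma D_v\le\eta w(\psi_v)$ is equivalent to
$$\sigma\xi_v\ge-2\eta-e\tan\psi_v, \tag{5.7}$$
and equality holds at $v=s$ if $s<t$. Note also that $2I_s[f_*']\le2\gamma/0.843<1.511$.

If $s=t$, then $e=0$, and Proposition 5.2 gives
$$\sigma\dot\delta\le(1.511-0.3-1.695+0.39+o(1))\eta+\omega\zeta+K\kappa .$$
This proves the claim in that case. Now let $s<t$. Set $\bar a=a_*+\sigma\eta w$. This function is increasing, and $\bar a(\psi)=a$.

*Step 1: the past.* If $\sigma=-1$, let $\tilde\psi_v=\psi_v$. If $\sigma=1$, define $\tilde\psi_v\le\psi_v$ by $\bar a(\tilde\psi_v)=a_v$, with $\tilde\psi_v=0$ when $a_v<\bar a(0)$.

Inequality (5.7) remains true with $\tilde\psi_v$ on its right-hand side. Indeed, at fixed $a\le m$ the function $\xi$ increases with $\psi$, because
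$$\partial_\psi\xi=\frac{m-a\sin\psi}{\cos^2\psi}-p_*'\ge\frac m2-0.417>0 .$$

We claim that
$$\gamma I_s[\tan\tilde\psi_v]\le a(0.25+0.75q)+o(1). \tag{5.8}$$
Fix a small $c>0$. If $a\le c$, the left-hand side is at most $Kc+o(1)$, by Lemma 6.2(2) and (5.3). If $a>c$, the same lemma gives $a_v\le a$, and so $\tilde\psi_v\le\psi$. Moreover,
$$\tilde\psi_v/\psi\le1.03\,a_v/a+o(1).$$
To see this, note that $a_*/\psi$ lies between $\gamma m_--o(1)$ and $\alpha_0+o(1)$, and that $\alpha_0/(\gamma m_-)<1.03$. For $\sigma=1$, use in addition that $w/\psi$ decreases. For $\sigma=-1$, use (5.3) and $a\le a_*(\psi)$. Now
$$\tan\tilde\psi_v\le\psi_v\big(1+(q-1)\tilde\psi_v^2/\psi^2\big).$$
Lemma 6.2(2) and $0.7\cdot1.03^2<0.75$ give (5.8) for $a>c$. Since $c$ is arbitrary, (5.8) holds in general.

*Step 2: the derivative.* Hold $\eta$ fixed. Proposition 5.2 and Step 1 give
$$\partial_t(\sigma D-\eta w)\le\eta\,\Gamma_1+e\,\Gamma_2+o(1)\eta+\omega\zeta+K\kappa,$$
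where
$$\Gamma_1=1.511-2\bar a'-z_0w+w'p_\infty+0.39y^2,\qquad\Gamma_2=\bar a\,(0.25+0.75q)-\bar a'\tan\psi .$$

*Step 3: the bound on $\Gamma_1$.* Since $|w'|\le1+y$ and $\eta\le0.022$,
$$-2\bar a'\le-2\alpha_0+0.112y^2+0.044(1+y)+o(1).$$
Next,
$$w-\psi w'-2=\psi^2\int_0^1x\,w(x\psi)\,dx\ge(\pi-1)y^2 .$$
The inequality holds because the integral is concave in $\psi$, and the smaller of its endpoint values is at $\pi/2$. Also $\psi w'\le\psi(1-2\gamma\psi)\le0.2$, so $w'(p_\infty-z_0\psi)\le0.007y^2$. Altogether,
$$\Gamma_1\le-0.1499+0.044y-0.133y^2+o(1).$$

*Step 4: the bound on $\Gamma_2$.* By Lemma 4.1(2) and $1-1/q\ge\psi^2/3$, the contribution of $a_*$ to $\Gamma_2$ is at most
$$\tan\psi\Big(-\frac{\alpha_0}4(1-1/q)+0.0556y^2+o(1)\Big)\le-0.057y^2\tan\psi+o(1).$$
The remaining contribution is $\sigma\eta\Theta$, where
$$\Theta=\frac2{\cos\psi}+0.75\,w\,(q-1)\ge0 .$$
We use the inequalities
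$$\frac1{\cos\psi}-1=\tan\psi\tan\frac\psi2\le y\tan\psi,\qquad q-1\le\gamma y\tan\psi,\qquad(1-y)\tan\psi\le\gamma .$$
They yield
$$\Theta\le2+y+2.5\,y\tan\psi\le2+2.6y+2.5y^2\tan\psi .$$
Since $2.5\eta<0.057$, we obtain $\Gamma_2\le0.022(2+2.6y)+o(1)$.

Combining the last two steps with $0\le e\le2\eta$ gives
$$\eta\Gamma_1+e\Gamma_2\le(-0.0619+0.159y-0.133y^2+o(1))\eta\le(-0.014+o(1))\eta .$$
Divide by $w\in[1,\sqrt5]$ and use $\mathcal N(t-x)\ge(\sigma D/w)(t-x,s)$. ∎

**Proposition 5.4.** *Let $\varepsilon$ be sufficiently small and $V$ sufficiently large. If a solution is in the band on $[T_0,\infty)$, then, as $t\to\infty$,*
$$\mathcal N(t)\to0,\qquad r(t)\to m_*,\qquad\sup_{s\le t}|\psi(t,s)-\psi_*(t-s)|\to0 .$$

*Proof.* Put $\eta_\infty=\limsup\mathcal N$ and $\xi_\infty=\limsup_t\sup_{s<t}|\xi|$. Since $(1/r)^{\cdot}=1-m/r$, we have $\limsup|r-m_*|\le\eta_\infty$. Fix $\eta>\eta_\infty$. After increasing $T_0$, we may assume that $\mathcal N\le\eta$ and $\zeta\le\xi_\infty+3\eta$ on $[T_0,\infty)$.

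We first show that $\xi_\infty\le K\eta_\infty$. Fix a large $s$ and set $U=\xi\cos\psi=\delta\sin\psi-D$, which vanishes at $t=s$. By Proposition 5.2,
$$\partial_tU=-\alpha_*\xi+(I_s-\sin\psi\,I_t)[f_*'\xi]+O(\eta+\omega\zeta+\kappa).$$
The first term has the sign of $-U$, and the second is $O((t-s)\zeta)$. Let $0<\ell\le1$. For $t-s\le\ell$, integration and Lemma 6.2(3) give
$$|\xi|\le K\big(\eta+(\ell+\omega)(\xi_\infty+\eta)+\kappa(s)\big).$$
For $t-s\ge\ell$ we have $|\xi|\le K\eta/\ell$ directly. Hence
$$\xi_\infty\le K\eta_\infty/\ell+K(\ell+\omega)\xi_\infty .$$
The claim follows by fixing $\ell$ small and taking $V$ large.

Suppose that $\eta_\infty>0$, and take $\eta=1.05\eta_\infty$ above. At every large time with $\mathcal N(t)\ge0.96\eta_\infty$, Proposition 5.3 applies. It bounds the upper left derivative of $\mathcal N$ by $-0.003\eta_\infty$. As $\mathcal N$ is continuous, it is eventually at most $0.96\eta_\infty$, a contradiction.

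Thus $\eta_\infty=\xi_\infty=0$, and $\zeta$ can be made arbitrarily small by increasing $T_0$. The last assertion follows from Lemma 6.3 with $s=t$, together with Lemma 6.2(1). ∎

### 5.4 Proof of Theorem 3.1

Fix $\varepsilon$ such that Propositions 5.3 and 5.4 hold for all large $V$, and put $\eta_1=\varepsilon/4$. Consider any sequence of solutions with $g_j\to\infty$ and $g_j^2c_{0,j}\to\infty$. It suffices to show that the conclusion holds for infinitely many $j$.

*Passage to infinite gain.* Since $\dot r\ge-r^2$, we have $g_jr_j\to\infty$ uniformly on bounded intervals. By (2.5), the functions $\psi_j$ and $\int_0^\cdot m_j$ converge locally uniformly along a subsequence. By (2.3) and $a=I_s[f]$, with lower limit $0$, so does $a_j$. The limit solves the sign system, in which we may take $r(0)=1$.

By Proposition 5.1 this limit is eventually in the band. By Proposition 5.4 its distance $\mathcal N$ to the orbit $a_\infty$ tends to zero. Choose $T_0\ge1$ such that this distance is below $\eta_1/2$ on $[T_0,\infty)$. Then choose $T_1$ such that $K\kappa(T_1)<10^{-3}\eta_1$, with $K\ge1$ as in Proposition 5.3. For large $j$, we have $\mathcal N_j<\eta_1$ on $[T_0,T_1]$.

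*Persistence in the band.* Suppose that $\mathcal N_j$ first reaches $\eta_1$ at a time $T>T_1$. On $[T_0,T]$ we have $|a-a_\infty(\psi)|<\varepsilon$ for large $j$, so (5.3) holds by Lemma 4.1(3). Then $m\ge0.8$, and so $r\ge\min(r(T_0),0.8)$ on this interval. The solution is therefore in the band, with a parameter $V_j\to\infty$ that does not depend on $T$.

Since $\zeta\le K$, Proposition 5.3 shows for large $j$ that $\mathcal N_j$ has negative upper left derivative at $T$. This is impossible. Hence the solution stays in the band on $[T_0,\infty)$, and Proposition 5.4 applies to it.

*Return to physical time.* The covariance at the new times $t,s$ is $r(t)r(s)\sin\psi(t,s)$, and the physical lag is $\int_s^tr$. For bounded $t-s$, Proposition 5.4 and (4.3) give the asserted convergence. For large $t-s$ and large $t$, both the covariance and $\Delta_g$ are uniformly small, since $r$ is bounded and tends to $m_*$. ∎

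## 6 Additional results and their proofs

The first lemma compares the chaotic orbits at finite and infinite gain.

**Lemma 6.1.** *As $g\to\infty$, we have $p_*/\psi\to p_\infty/\psi$ and $\alpha_*\to\alpha_\infty$ uniformly, and $p_*'\to p_\infty'$ locally uniformly on $[0,\pi/2)$. Moreover, $-K\le p_*'\le p_\infty'+o(1)$.*

*Proof.* By (2.2), $f_*\to\gamma\psi$ in $C^2$ on compact subsets of $[0,\pi/2)$. The first right-hand side in (4.1) therefore converges in $C^3$ there. It vanishes to second order at $0$, so its quotient by $\psi^2$ converges in $C^1$ to a positive function. This proves all the claims away from $\pi/2$.

Near $\pi/2$, put $R=\gamma\psi-f_*$. This function is nondecreasing, 1-Lipschitz and uniformly $o(1)$. Let $\bar R(\psi)$ be its average over $(\psi,\pi/2)$ with weight $\cos$. By (4.1) and the equation for $m_*$,
$$p_*^2=p_\infty^2+m_\infty^2-m_*^2-\frac{2\bar R}{1+\sin\psi},\qquad\bar R'=\frac{(1+\sin\psi)(\bar R-R)}{\cos\psi}.$$
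Thus $0\le\bar R'\le K$ and $\bar R'\cos\psi=o(1)$. The claims follow, since $\alpha_*=m_*\cos\psi+p_*\sin\psi-p_*'\cos\psi$. ∎

The next lemma collects direct consequences of the band condition.

**Lemma 6.2.** *Suppose that the solution is in the band and $\kappa(t)\le1/2$.*

1. *For $s\le T_0$, the quantities $\psi$, $a$, $D$, $\xi$ and $\partial_ta$ are $O(\kappa)$.*
2. *For $T_0\le v\le s\le t$, we have $a_v\le\max(a,o(1))$. Moreover, $I_s[a_v^jf_v]\le a^{j+1}/(1+j\theta)+o(1)$ for $j=0,1,2$.*
3. *For $T_0\le s\le t$, we have $\cos\psi\ge\min(1,t-s)/20$, and $I_s[\lambda(\psi_v)]\le\omega$.*

*In particular, $\psi<\pi/2$ off the diagonal, so $a$ may be differentiated under the integral sign.*

*Proof.* (1) Since $f\le\gamma\psi\le\sin\psi$, for $t\ge T_0$ we have
$$\partial_t\sin\psi\le\int_0^s\sin\psi_v\,dv-0.8\sin\psi .$$
Comparison gives $\sin\psi\le e^{2s-0.3(t-T_0)}$ for $s\le T_0$. The other bounds follow by integration in $s$, using $|p|\le K(\psi+a)$ and (2.3).

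(2) By (5.3), $m(v)a_v\le(1-\theta)f_v+o(1)$. Hence $\partial_va_v\ge\theta a_v-o(1)$, which gives the first claim. The second follows from (2.6), as in (5.2).

(3) By (2.5), $m-a\le2\cos\psi$. If $a\le1/2$, then $m-a\ge0.3$. Otherwise $\partial_va_v\ge0.1$ on $[s,t]$, so $m-a\ge(t-s)/10$. The last claim follows because $\lambda\le1$ and $\lambda\to0$ locally uniformly on $[0,\pi/2)$. ∎

The final lemma controls the region near $\psi=\pi/2$, where the derivatives of the kernel need not converge.

**Lemma 6.3.** *Suppose that the solution is in the band, $\kappa(t)\le1/2$ and $T_0\le s\le t$. Write $\psi(t,s)=\psi_*(\tau)$ and $\psi^\circ_v=\psi_*(\tau+s-v)$. Then*
$$|\psi_v-\psi_v^\circ|\le K\zeta\cos\psi_v^\circ\qquad(T_0\le v\le s). \tag{6.1}$$
*Let $\Pi(0)=0$, and suppose that $|\Pi|+|\Pi'|\cos\psi$ is bounded by $K$ and tends to zero locally uniformly on $[0,\pi/2)$ as $V\to\infty$. Then*
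$$|I_s[\Pi(\psi_v)]-S\Pi(\psi)|\le\omega\zeta+K\kappa .$$

*Proof.* Let $d_v=a_v-a_*(\psi_v^\circ)$. Then $d_s=D_s=O(\zeta)$ and
$$d_v-D_v=a_*(\psi_v)-a_*(\psi_v^\circ).$$
By (2.4), (4.2) and (5.4),
$$\partial_vd_v=(\mu_v-m(v))\,d_v+O(\zeta),$$
where $\mu_v\in[0,K]$ is the value of $f_*'/\alpha_*$ at a point between $\psi_v$ and $\psi_v^\circ$. For $s-v\ge1$, both angles are bounded away from $\pi/2$. Then $\mu_v\ge\gamma/\alpha_0-o(1)>1.1$, while $m(v)\le1$. Integrating backwards from $s$ gives $|d_v|+|\partial_vd_v|\le K\zeta$. This proves (6.1) for $s-v\ge1$.

For $s-v\le1$, use $|D_v-\delta|\le2\zeta\cos\psi_v$ and (2.5) to obtain
$$|d_v-D_v|\le|d_v-d_s|+|D_s-D_v|\le K\zeta\,(s-v+\cos\psi)\le K\zeta\cos\psi_v^\circ .$$
This proves (6.1).

We turn to the second claim. Both $I_s[\Pi]$ and $S\Pi$ are bounded by $\omega$, the former by Lemma 6.2(3). We may therefore assume that $K\zeta\le1/2$ in (6.1). Every angle between $\psi_v$ and $\psi_v^\circ$ then has cosine comparable to $\cos\psi_v^\circ$. By the mean value theorem,
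$$I_s\big[|\Pi(\psi_v)-\Pi(\psi_v^\circ)|\big]\le\omega\zeta .$$
The weights in $I_s$ and $S$ differ by at most $\zeta(s-v)e^{-0.8(s-v)}$, which contributes another $\omega\zeta$. The part of $S\Pi$ corresponding to $v<T_0$ is at most $\omega\psi^\circ_{T_0}\le\omega(\zeta+\kappa)$, by (6.1) and Lemma 6.2(1). ∎

## 7 Application to the finite network

Theorem 3.1 identifies the autocorrelation of (1.1) when the size, and then the time, tend to infinity.

**Proposition 7.1.** *Let $\phi=\tanh$, $g\ge g_0$ and $g^2c_0\ge g_0$. For every $\tau\ge0$, the solution of (1.1) satisfies*
$$\lim_{t\to\infty}\ \lim_{N\to\infty}\frac1N\sum_{i=1}^Nx_i(t)x_i(t+\tau)=\Delta_g(\tau),$$
*where the inner limit is in probability.*

*Proof.* It suffices to identify the inner limit as $C(t+\tau,t)$. We use the standard Gaussian conditioning argument, as in [5]. Consider the Euler scheme
$$x^{k+1}=(1-h)x^k+hJ\phi^k,\qquad\phi^k=\phi(gx^k).$$
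Choose orthonormal vectors $e^0,e^1,\dots$ successively so that $\phi^k\in\operatorname{span}(e^0,\dots,e^k)$. Each $e^k$ depends only on $x^0,Je^0,\dots,Je^{k-1}$. Hence the vectors $Z^k=\sqrt N\,Je^k$ are independent, standard Gaussian, and independent of $x^0$.

We have
$$J\phi^k=\sum_{j\le k}L_{kj}Z^j,\qquad|L_{kj}|\le1,\qquad(LL^{\mathsf T})_{kl}=\frac{\langle\phi^k,\phi^l\rangle}N .$$
Apply the law of large numbers uniformly over bounded $L$, and argue by induction on $k$. This shows that $\langle x^k,x^l\rangle/N$ converges to the covariance of the Euler scheme for (1.2).

As $h\to0$, that covariance converges locally uniformly to $C$, by Remark 3.2 and Gronwall's inequality. With probability tending to one, $\|J\|\le3$ and $\|x^0\|^2\le2c_0N$. On this event the Euler error for (1.1) is $O(h\sqrt N)$ on bounded time intervals. Letting $N\to\infty$ and then $h\to0$ completes the proof. ∎
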